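\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eo}{e_{\mathrm{ord}}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\leg}[1]{\left(\frac{#1}{p}\right)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
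\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\Large\bfseries Splitting of almost ordinary abelian surfaces and $S$-integrality via the Hodge index theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\noindent\textbf{Abstract}. Consider a non-isotrivial principally polarized abelian surface of $p$-rank one, without real multiplication, over a global function field of odd characteristic $p$. Jiang proved that, for any infinite set $\Delta$ of positive integers that are nonzero squares modulo $p$, infinitely many reductions have endomorphism ring containing $\bZ[x]/(x^2-m)$ for some $m\in\Delta$. We give a short proof of this theorem, for all odd $p$ and with bad reduction allowed, by applying the Hodge index theorem to a blow-up of the non-ordinary locus of the Siegel threefold. The proof needs no modularity theorem, lattice point counting, computation with crystals or logarithmic geometry.\\[5pt]
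\noindent\textit{2020 Mathematics Subject Classification}: 11G10, 14G35, 14C17.

\tableofcontents

\section{Introduction}
Fix an odd prime $p$, a global function field $F$ of characteristic $p$, and a non-isotrivial principally polarized abelian surface $A/F$, which may have places of bad reduction. Suppose that $A$ is almost ordinary, meaning that its $p$-rank is one. We say that $A$ has real multiplication if $A_{\overline F}$ has a non-scalar endomorphism fixed by the Rosati involution; this includes the case where $A_{\overline F}$ is not simple. Our purpose is to give a short proof of the main result of Jiang \cite[Theorems 1.1 and 7.1]{Jia}.

\begin{theorem}[Jiang]\label{T:Jiang}
Suppose that $A$ has no real multiplication. For every infinite set $\Delta$ of positive integers $m$ with $\leg m=1$, infinitely many reductions of $A$ have endomorphism ring containing $\bZ[x]/(x^2-m)$ for some $m\in\Delta$.
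\end{theorem}

\subsection{Splitting of reductions and $S$-integrality}
When $\Delta$ consists of squares, the theorem produces infinitely many non-simple reductions. Results of this kind were obtained by Shankar--Tang \cite{ST} for surfaces with real multiplication over number fields, and by Maulik--Shankar--Tang \cite{MST} and Tayou \cite{Tay} for ordinary surfaces over function fields. Since $\Delta$ is arbitrary, the theorem is also an analogue of the $S$-integrality theorem of Baker--Ih--Rumely \cite{BIR}. More recently, Jiang--Shankar--Yang \cite{JSY} have studied the intersection of non-ordinary curves in GSpin Shimura varieties with the union of all special divisors, and Jiang--Shankar \cite{JS} have proved $S$-integrality for generically ordinary curves. Neither result contains Theorem~\ref{T:Jiang}, and we know of no earlier proof other than that of \cite{Jia}.

In all these works over function fields, following Chai--Oort \cite{CO}, one compares the global intersection number of a curve and a special divisor $Z(m)$ with its local contributions. In \cite{Jia} the global number comes from Borcherds theory. The supersingular contributions are bounded by a case-by-case study of an explicit $F$-crystal, combined with local densities and estimates for cusp forms. The boundary is treated by deforming log $1$-motives. We avoid this comparison, and obtain a slightly more precise statement.

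\begin{theorem}[Theorem~\ref{T:main}]\label{T:intro}
Suppose that $A$ has no real multiplication. For all but finitely many $m>0$ with $\leg m=1$, there is an almost ordinary reduction of $A$ whose group of special endomorphisms is generated by an element of square $m$.
\end{theorem}

\subsection{Outline of the proof}
We work on a surface $X$, obtained by compactifying the non-ordinary locus of the Siegel threefold and blowing up its $\nu$ superspecial points. The abelian surface $A$ defines a curve $C\subset X$, and each $Z(m)$ with $\leg m=1$ contributes a curve $D_m\subset X$. The curves $D_m$ are pairwise disjoint away from the exceptional divisor $E$. So it suffices to show that almost all of them meet $C$ outside $E$.

Every branch of $D_m$ at $E$ is a \emph{special arc}: along it the $p$-divisible group is a product of two factors of height two, one constant and the other deforming universally. Let $n_i$ be the number of subschemes of length $i$ of special arcs. A classical fact about isogenies of elliptic curves gives
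\[
\sum_{i\ge1}\frac1{n_i}\ \ge\ \frac{p}{\nu(p-1)^2},
\]
while the supersingular locus supports an effective $\bQ$-divisor $M$ with $M^2=\nu(p-1)^2/p$. After blowing up repeatedly along the special arcs, we can therefore correct $M$ to classes that are orthogonal to every $D_m$ and whose squares have a nonnegative limit. No branch of $C$ is a special arc, and it follows that adding a small multiple of $C$ makes the square positive. By the Hodge index theorem, only finitely many curves are orthogonal to the resulting class.

This argument is modelled on Fekete's finiteness theorem for sets of capacity less than one \cite{Fek}; for the link between potential theory and the Hodge index theorem see \cite{Bos}. The sum $\sum 1/n_i$ is the one in Nash-Williams' bound for the resistance of a network \cite{NW}. The fact that no branch of $C$ is special is a form of Jiang's algebraization theorem \cite[Theorem 5.5]{Jia}. We reprove it, keeping his idea (which follows Zink \cite{Zin}) that a splitting descends from the completion for reasons of separability, but replacing de Jong's theorems by the Frobenius of one fiber. Two further observations are taken from \cite[Lemmas 2.4, 2.6 and 3.2]{Jia} and reproved: the rank bound at non-supersingular points, and the fact that supersingular points of these $Z(m)$ are superspecial.

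\subsection{Organization of the paper}
The surface $X$ is constructed in \S\ref{S:prelim}. The finiteness theorem for curves on a surface is proved in \S\ref{S:hodge}, and the algebraization theorem in \S\ref{S:alg}. Special arcs are studied in \S\ref{S:arcs}, and the pieces are assembled in \S\ref{S:main}.

\subsection{Notation}
Put $\kk=\overline{\bF}_p$. Let $\bY$ be the principally polarized $p$-divisible group of a supersingular elliptic curve over $\kk$. The ring $O=\End\bY$ is the maximal order of the quaternion division algebra over $\bQ_p$. We write $\Pi$ for a uniformizer and $b\mapsto\bar b$ for the main involution, which induces the nontrivial automorphism of $O/\Pi=\bF_{p^2}$. Adjoints with respect to polarizations are denoted by $\dagger$, and $\Tr$ is the trace on the Tate or Dieudonn\'e module. An abelian surface over $\kk$ is superspecial if its $p$-divisible group is $\bY^2$, or equivalently if its $a$-number is $2$ \cite{Oor75}.

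\section{Preliminaries}\label{S:prelim}
The material of this section is classical. We include the short arguments.

\subsection{Special endomorphisms}
Let $\cA$ be the moduli scheme over $\kk$ of principally polarized abelian surfaces with symplectic level $4$ structure. It is a smooth irreducible threefold, finite \'etale over the moduli stack $\cA_{2,\kk}$. Its canonical bundle is $\omega^3$, where $\omega$ is the Hodge line bundle \cite{FC}.

For a principally polarized abelian surface $A$ over an algebraically closed field, the group of \emph{special endomorphisms} is
\[
L(A)=\{s\in\End A: s^\dagger=s,\ \Tr s=0\}.
\]
The square of a nonzero $s\in L(A)$ is a positive integer, and the pairs $(A,s)$ with $s^2=m$ are parametrized by a scheme finite and unramified over $\cA$ \cite{KR}. Its image, in $\cA$ or in $\cA_{2,\kk}$, is the \emph{special divisor} $Z(m)$. We use it only as a closed subset.

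\begin{lemma}\label{L:rank}
Let $A$ be almost ordinary, and let $\eo$ be the projector of
$A[p^\infty]=(\mu_{p^\infty}\times\bQ_p/\bZ_p)\times\bY$
onto the factor in parentheses. The self-adjoint endomorphisms of $A[p^\infty]$ form the ring $\bZ_p+\bZ_p\eo$. Hence every $s\in L(A)$ acts as a $\bZ_p$-multiple of $2\eo-1$, and $L(A)$ has rank at most one.
\end{lemma}
\begin{proof}
We have $\End A[p^\infty]=\bZ_p\times\bZ_p\times O$. The involution $\dagger$ exchanges the first two factors and is the main involution on $O$. For the last assertion, recall that $\End A\otimes\bZ_p$ injects into $\End A[p^\infty]$.
\end{proof}

\subsection{Deformation theory}
We use freely the Serre--Tate theorem and rigidity \cite[\S1]{Kat}. In particular, a homomorphism of $p$-divisible groups over $\kk$ has at most one lift to given deformations, and the locus to which it lifts is closed. Formal lifts over a complete local ring are algebraic, both for abelian schemes and for $p$-divisible groups. We therefore regard deformation spaces as spectra, and write $\cA^{/P}=\Spec\widehat{\cO}_{\cA,P}$.

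Let $\cY$ be the universal deformation of $\bY$ over $\kk[[t]]$. It comes from an elliptic curve, and its Hasse invariant has a simple zero by Igusa's theorem \cite[12.4.3]{KM}. The principal polarizations of $\bY$ differ by elements of $\bZ_p^\times$, so they all lift to $\cY$.

\begin{lemma}\label{L:lift}
Every $b\in\Pi^jO$ lifts to a homomorphism from the constant group $\bY$ to $\cY$ modulo $t^{1+p+\dots+p^j}$.
\end{lemma}
\begin{proof}
We may assume that $b\ne0$ and, increasing $j$, that $b$ is an isogeny of degree $p^j$. Let $R$ be a local Artin $\kk$-algebra. An $R$-point of the locus to which $b$ lifts is a deformation $\cY'$ together with an isogeny $\bY_R\to\cY'$ lifting $b$. Such a pair is determined by the kernel of the isogeny. Every finite flat subgroup of order $p^j$ in $\bY_R$ occurs, because $\ker b$ is the only subgroup of that order over $\kk$.

So the locus is the scheme of subgroups of order $p^j$ of a supersingular elliptic curve. By \cite[Theorem 6.8.1]{KM}, the scheme of subgroups of a given order is finite flat over the moduli stack of elliptic curves over $\bZ$. Counting subgroups in characteristic zero shows that its degree is $1+p+\dots+p^j$.
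\end{proof}

\subsection{The non-ordinary locus and its compactification}
Let $N\subset\cA$ be the zero scheme of the Hasse invariant, a section of $\omega^{p-1}$.

\begin{proposition}\label{P:geom}\leavevmode
\begin{enumerate}
\item The surface $N$ is irreducible. It has an ordinary double point at each superspecial point and is smooth elsewhere.
\item The supersingular locus is a finite union of projective lines, which meet only at superspecial points. Each line has $\omega$-degree $p-1$ and contains $p^2+1$ superspecial points. Each superspecial point lies on $p+1$ lines, with distinct tangents.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (2) is due to Koblitz \cite[p.~193]{Kob}, Moret-Bailly \cite{MB} and Katsura--Oort \cite[\S2]{KO}; see also \cite[Theorem 1.1 and \S4]{Yu}. The lines are the Moret-Bailly families, whose Lie algebra is $\cO(-p)\oplus\cO(1)$.

For (1), trivialize $H^1_{\mathrm{dR}}$ on the first order neighborhood of $P\in N(\kk)$ by the Gauss--Manin connection. The conjugate filtration is then a constant Lagrangian plane, and by Kodaira--Spencer the Hodge filtration is the universal first order deformation of a Lagrangian plane. The Hasse invariant is the determinant of the pairing between these planes. At $P$ they meet in dimension equal to the $a$-number, so the leading form of the Hasse invariant is the determinant of a generic symmetric $a\times a$ matrix. This gives the local assertions.

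The closure of $N$ in the minimal compactification \cite[V.2]{FC} is the support of an ample divisor. It meets the boundary only in the finitely many supersingular points of the boundary modular curves. Its general hyperplane section is therefore smooth. That section is also connected, since it supports an ample divisor on an irreducible projective surface. Hence $N$ is irreducible.
\end{proof}

Let $\widetilde N$ be the blow-up of $N$ at its $\nu$ superspecial points. It is smooth, and its exceptional divisor $E=\sum_PE_P$ is a disjoint union of smooth conics with $E_P^2=-2$. Let $\Gamma$ be the strict transform of the supersingular locus, a disjoint union of projective lines.

By resolution of singularities for surfaces, there is a smooth projective compactification $X$ of $\widetilde N$ which maps to a toroidal compactification of $\cA$. The universal abelian surface extends to a semi-abelian scheme $G$ over $X$ \cite[IV.6.7]{FC}. The Hasse invariant of $G$ vanishes identically. So at a point $x\in X\setminus\widetilde N$, the fiber $G_x$ is an extension of a supersingular elliptic curve by $\bG_m$.

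We call an irreducible curve $C\subset X$ \emph{almost ordinary} if its generic point lies in $\widetilde N\setminus(E\cup\Gamma)$. We say that it \emph{lies on} $Z(m)$ if its generic point does.

\begin{lemma}\label{L:M}
The $\bQ$-divisor $M=E+\frac{p^2+1}{p^2+p}\,\Gamma$ satisfies $M^2=\nu(p-1)^2/p$. Moreover $M\cdot C>0$ for every almost ordinary curve $C$.
\end{lemma}
\begin{proof}
The resolution of an ordinary double point is crepant, so by adjunction the canonical bundle of $\widetilde N$ is $\omega^{p+2}$. Each component $\Gamma_0$ of $\Gamma$ thus has
\[
\Gamma_0^2=-2-(p+2)(p-1)=-(p^2+p).
\]
We also have $\Gamma_0\cdot E=p^2+1$ and $\Gamma\cdot E_P=p+1$. Hence $M\cdot\Gamma_0=0$ and $M\cdot E_P=-2+(p^2+1)/p=(p-1)^2/p$, which gives $M^2$.

It remains to see that $C$ meets $E\cup\Gamma$. This is Raynaud's argument (cf.\ \cite{Oor01}, \cite[Theorem C]{Box}). Suppose that it does not. Over the normalization of $C$, the formal group of $G$ has constant height $3$, so it is a $p$-divisible group, and its dual has constant \'etale rank one. Dualizing the connected-\'etale sequence \cite[II.4.9]{Mes}, we see that it is an extension of one-dimensional formal groups of constant heights $1$ and $2$. For a one-dimensional formal group of constant height $h$, the leading coefficient of $[p]$ trivializes the $(p^h-1)$-th power of the cotangent bundle. Thus $\omega\cdot C=0$. This is impossible, because $\omega$ is ample on the minimal compactification and $C$ is not contracted there.
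\end{proof}

\section{Intersection theory on a surface}\label{S:hodge}
In this section $X$ is any smooth projective surface over $\kk$, and $E\subset X$ is a smooth curve, possibly disconnected. An \emph{arc} is a smooth formal curve germ in $X$, centered at a point of $E$ and transverse to $E$. Intersection numbers with an arc are taken at its center, and may be $0$ or $\infty$.

Let $\Omega$ be a nonempty set of arcs. For $i\ge1$, the condition $\delta\cdot\delta'\ge i$ says that $\delta$ and $\delta'$ have the same closed subscheme of length $i$, so it is an equivalence relation on $\Omega$. Let $n_i$ be the number of classes, and assume that every $n_i$ is finite.

\begin{theorem}\label{T:hodge}
Let $M=E+B$, where $B$ is an effective $\bQ$-divisor, and let $C\not\subset\Supp M$ be an irreducible curve. Suppose that
\[
M^2\ge\Big(\sum_{i\ge1}\frac1{n_i}\Big)^{-1},\qquad M\cdot C>0,\qquad \sup_{\delta\in\Omega}\,C\cdot\delta<\infty .
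\]
Then only finitely many irreducible curves $D\subset X$ have all of the following properties: $D$ is disjoint from $B$, every branch of $D$ at a point of $E$ belongs to $\Omega$, and $D\cap C\subset E$.
\end{theorem}
\begin{proof}
Put $X_0=X$ and $E_0=E$. For $i\ge1$, let $X_i\to X_{i-1}$ be the blow-up of the centers of the strict transforms of all arcs in $\Omega$, and let $E_i$ be its exceptional divisor. The new strict transforms are transverse to $E_i$. Blowing up the common center of two arcs lowers their intersection number by one, so exactly $n_i$ points are blown up at step $i$.

On $X_r$, the pullbacks of $M,E_1,\dots,E_r$ are pairwise orthogonal, and $E_i^2=-n_i$. Set
\[
\sigma_r=\sum_{i=1}^r\frac1{n_i},\qquad M_r=M-\frac1{\sigma_r}\sum_{i=1}^r\frac{E_i}{n_i}.
\]
Then $M_r^2=M^2-1/\sigma_r$, so
\begin{equation}\label{E:limit}
\lim_{r\to\infty}M_r^2\ge0 .
\end{equation}
Write $C_r$ and $D_r$ for strict transforms on $X_r$. If $D$ is as in the statement, then $D_r\cdot M$ and all the $D_r\cdot E_i$ are equal to the number of branches of $D$ at points of $E$. Therefore $M_r\cdot D_r=0$.

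We turn to $C$. The number $C_i\cdot E_i$ is the sum of the multiplicities of $C_{i-1}$ at certain points of $E_{i-1}$. Hence
\[
C_i\cdot E_i\le C_{i-1}\cdot E_{i-1}\le\dots\le C\cdot E\le C\cdot M .
\]
Choose an integer $a\ge1$ bounding all the numbers $C\cdot\delta$. Each blow-up lowers those among them that are still positive, so for $r\ge a$ the curve $C_r$ passes through the center of no arc. Consequently, for $r>a$ we have $C_r\cdot E_r=0$, $C_r^2=C_a^2$ and $C_r\cap D_r=\emptyset$, and
\[
M_r\cdot C_r\ \ge\ \Big(1-\frac{\sigma_a}{\sigma_r}\Big)M\cdot C\ \ge\ \Big(1-\frac{\sigma_a}{\sigma_{a+1}}\Big)M\cdot C=:c>0 .
\]
Fix a rational $\epsilon>0$ with $2\epsilon c+\epsilon^2C_a^2>0$. By \eqref{E:limit}, we can then fix $r>a$ so large that $H=M_r+\epsilon C_r$ has $H^2>0$. These choices do not depend on $D$, and $H\cdot D_r=0$ for every $D$.

By the Hodge index theorem, $H^\perp$ is negative definite in the N\'eron--Severi space of $X_r$. It follows that the classes of the curves $D_r$ are linearly independent. Indeed, a linear relation can be written as $D'\equiv D''$, with $D'$ and $D''$ effective and without common component. Then $(D')^2=D'\cdot D''\ge0$, so $D'\equiv D''\equiv0$, and intersecting with an ample class gives $D'=D''=0$. The number of curves $D$ is thus less than the Picard number of $X_r$.
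\end{proof}

\section{Algebraization}\label{S:alg}
From now on $X$, $E$ and $M$ are those of \S\ref{S:prelim}.

\begin{theorem}[{cf.\ \cite[Theorem 5.5]{Jia}}]\label{T:alg}
Let $C\subset X$ be an almost ordinary curve with function field $K$, and let $\widehat K$ be the completion of $K$ at a place. If $G_{\widehat K}[p^\infty]$ has a self-adjoint idempotent other than $0$ and $1$, then $C$ lies on a special divisor.
\end{theorem}
\begin{proof}
We work inside an algebraic closure of $\widehat K$. By Lemma~\ref{L:rank}, the given idempotent is $\eo$ or $1-\eo$. So $\eo$ is defined over $\widehat K$.

Choose a smooth closed point $x$ of $C$ in $\widetilde N\setminus(E\cup\Gamma)$, and let $R\subset K$ be its local ring. The $p$-rank is constant over $R$, so $G_R[p^\infty]$ has a connected-\'etale sequence \cite[II.4.9]{Mes}. On each $G_R[p^n]$, a high power of Frobenius kills the connected part and is an isomorphism on the \'etale quotient, so it splits a Frobenius twist of the sequence. Thus the sequence splits over the perfection $R^{\perf}$; the splittings are unique, hence compatible as $n$ varies. If $e$ is the resulting projector onto the \'etale factor, then $\eo=e+e^\dagger$. So $\eo$ is also defined over $R^{\perf}$.

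We claim that $R^{\perf}\cap\widehat K=R$. Let $t\in K$ be a uniformizer of $\widehat K$, and let $q$ be a power of $p$. The elements $t^{i/q}$ with $0\le i<q$ form a $K$-basis of $K^{1/q}$, and they remain linearly independent over $\widehat K$. Hence $K^{\perf}\cap\widehat K=K$. Also $R^{\perf}\cap K=R$, since $R$ is normal. This proves the claim. Applying it to the matrix of $\eo$ on the coordinate ring of $G_R[p^n]$, which is a free $R$-module, we find that $\eo$ is defined over $R$. By Lemma~\ref{L:rank} and the Serre--Tate theorem, every element of $L(G_x)$ now lifts to the completion of $R$.

Finally, $L(G_x)\neq0$. Let $\pi$ be the Frobenius of a model of the polarized surface $G_x$ over a finite field. Then $\beta=\pi+\pi^\dagger$ is invertible on the ordinary part of $G_x[p^\infty]$ but not on $\bY$, so it is not a scalar. Thus $s=4\beta-\Tr\beta$ is a nonzero special endomorphism. Since it lifts to the completion of $R$, the curve $C$ lies on $Z(s^2)$.
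\end{proof}

\section{Local intersections at superspecial points}\label{S:arcs}
\subsection{Overview}
Let $P\in\cA(\kk)$ be superspecial, with polarized $p$-divisible group $\bX$. A \emph{splitting} at $P$ is a self-adjoint idempotent $e\ne0,1$ of $\bX$. It decomposes $\bX$ as an orthogonal product $e\bX\times(1-e)\bX$ of two copies of $\bY$.

The locus $Z_e\subset\cA^{/P}$ to which $e$ lifts is the product $\Spec\kk[[t,t']]$ of the deformation spaces of the two factors. It is therefore a smooth divisor, with an equation $f_e$ whose linear term is nonzero. The Hasse invariant on $Z_e$ is a unit times $tt'$. So we have an equality of schemes
\begin{equation}\label{E:ZN}
Z_e\cap N=\delta_e\cup\delta_{1-e},
\end{equation}
where $\delta_e=\Spec\kk[[t]]$ is the axis on which $e\bX$ deforms universally and $(1-e)\bX$ is constant.

The strict transform of $\delta_e$ on $X$ is an arc, centered at the point of $E_P$ given by its tangent direction. We denote it again by $\delta_e$ and call it a \emph{special arc}. A nonzero linear form does not vanish identically on the conic $E_P$, so on the blow-up we have
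\begin{equation}\label{E:div}
\operatorname{div}(f_e)=E_P+\delta_e+\delta_{1-e}.
\end{equation}
Let $\Omega$ be the set of special arcs at all superspecial points, and define $n_i$ as in \S\ref{S:hodge}.

\begin{proposition}\label{P:arcs}\leavevmode
\begin{enumerate}
\item No special arc meets $\Gamma$.
\item Every $n_i$ is finite, and $\sum_{i\ge1}1/n_i\ge p/(\nu(p-1)^2)$.
\item If an almost ordinary curve $C$ lies on no special divisor, then $\sup_{\delta\in\Omega}C\cdot\delta<\infty$.
\end{enumerate}
\end{proposition}

\subsection{Contact between special arcs}
The right $O$-module $V=\Hom(\bY,\bX)$ is free of rank two. It carries the unimodular Hermitian form $(u,v)\mapsto u^\dagger v$, and $\End\bX=\End_OV$. The reduction $\overline V=V/V\Pi$ is a nondegenerate Hermitian plane over $\bF_{p^2}$. Of its $p^2+1$ lines, $p+1$ are isotropic and $p^2-p$ are not.

The map $e\mapsto eV$ identifies the splittings with the rank one direct summands of $V$ whose reduction is not isotropic; the inverse is given by orthogonal projection. For $j\ge1$, write $e\sim_je'$ if $eV$ and $e'V$ have the same image in $V/V\Pi^j$. This relation has $(p^2-p)p^{2j-2}$ classes. The reduced norm $O^\times\to\bZ_p^\times$ is surjective, so for every splitting $e$ there is an orthonormal basis $v,w$ of $V$ with $eV=vO$.

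\begin{lemma}\label{L:contact}
The arcs $\delta_e$ and $\delta_{e'}$ have the same center on $X$ if and only if $e\sim_1e'$. If $e\sim_je'$, then $\delta_e\cdot\delta_{e'}\ge p+p^2+\dots+p^j$.
\end{lemma}
\begin{proof}
The tangent space of $\cA$ at $P$ is the space of symmetric tensors in $(\Lie\bX)^{\otimes2}$, and the tangent line of $\delta_e$ is $(\Lie e\bX)^{\otimes2}$. Since $\Lie\bX=\overline V\otimes_{\bF_{p^2}}\Lie\bY$, the first assertion follows.

Suppose that $e\sim_je'$, and choose $v,w$ for $e$ as above. Then $e'V=(v+wb)O$ with $b\in\Pi^jO$, and in this basis
\[
e'=\frac1{1+b\bar b}\begin{pmatrix}1&\bar b\\ b&b\bar b\end{pmatrix}.
\]
The $p$-divisible group over $\delta_e$ is $\cY\times\bY$. By Lemma~\ref{L:lift}, the entry $\bar b$ lifts to a map $\bY\to\cY$ modulo $t^{1+p+\dots+p^j}$, and the adjoint of this map lifts $b$. The diagonal entries and the scalar factor lie in $\bZ_p$, so they lift as well. Hence $f_{e'}$ vanishes on $\delta_e$ to order at least $1+p+\dots+p^j$.

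By \eqref{E:div}, this order equals $1+\delta_e\cdot\delta_{e'}+\delta_e\cdot\delta_{1-e'}$. The last term is zero by the first assertion.
\end{proof}

\subsection{Proof of Proposition~\ref{P:arcs}}
(1) The automorphism group of the polarized group $\bX$ acts on $\cA^{/P}$, preserving the non-ordinary and supersingular loci. It therefore acts on $E_P$, preserving the set $\Gamma\cap E_P$ of $p+1$ points. It is transitive on orthonormal bases of $V$, hence on splittings. By Lemma~\ref{L:contact}, the centers of the special arcs form a single orbit of $p^2-p$ points. Since $p^2-p>p+1$ for $p\ge3$, this orbit is disjoint from $\Gamma$.

(2) By Lemma~\ref{L:contact}, we have $n_i\le\nu(p^2-p)p^{2j-2}$ whenever $i\le p+\dots+p^j$. For each $j\ge 1$, apply this bound to the last $p^j$ indices in that range. These blocks partition the positive integers, so
\[
\sum_{i\ge1}\frac1{n_i}\ \ge\ \sum_{j\ge1}\frac{p^j}{\nu(p^2-p)p^{2j-2}}\ =\ \frac{p}{\nu(p-1)^2}.
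\]

(3) Suppose that the supremum is infinite. The curve $C$ has finitely many branches at points of $E$. So one of them, say $\gamma:\Spec\kk[[t]]\to X$ with center on $E_P$, has unbounded intersection numbers with the arcs $\delta_e$. If $\gamma\cdot\delta_e\ge r$, then $e$ lifts along $\gamma$ modulo $t^r$. Thus the sets
\[
\Sigma_r=\{\text{splittings at $P$ that lift along $\gamma$ modulo $t^r$}\}
\]
are nonempty and decreasing. They are closed in the compact ring $\End\bX$, because the endomorphisms that lift form a $\bZ_p$-submodule, and splittings are defined by $e^2=e=e^\dagger$ and $\Tr e=2$. So some splitting lies in every $\Sigma_r$. By rigidity it lifts to a self-adjoint idempotent over $\kk[[t]]$, and Theorem~\ref{T:alg} shows that $C$ lies on a special divisor. This is a contradiction. \qed

\section{Proof of the main theorems}\label{S:main}
We now prove the geometric form of Theorem~\ref{T:intro}. Its last assertion is \cite[Theorem 7.1]{Jia}.

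\begin{theorem}\label{T:main}
Let $U$ be a smooth connected curve over $\kk$, and let $U\to\cA_{2,\kk}$ be a nonconstant, generically almost ordinary morphism whose image lies on no special divisor. For all but finitely many $m>0$ with $\leg m=1$, there is an almost ordinary point $u\in U(\kk)$ whose abelian surface satisfies $L(A_u)=\bZ s$ with $s^2=m$. In particular, if $\Delta$ is an infinite set of positive integers $m$ with $\leg m=1$, then infinitely many points of $U(\kk)$ map to $\bigcup_{m\in\Delta}Z(m)$.
\end{theorem}

The last assertion follows from the first, because $u$ determines $m$. We record the consequences before giving the proof.

\begin{proof}[Proof of Theorems~\ref{T:Jiang} and \ref{T:intro}]
Spread $A$ out over a curve with function field $F$, and extend the field of constants to $\kk$. Since $A$ has no real multiplication, the resulting curve $U$ lies on no special divisor. So Theorem~\ref{T:main} applies. Only finitely many points of $U$ lie over each place of $F$, and $\bZ[s]\simeq\bZ[x]/(x^2-m)$. By Lemma~\ref{L:rank}, $s$ commutes with Frobenius, so it is defined over the residue field of the place.
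\end{proof}

\begin{corollary}[{\cite[Theorems 7.2 and 7.3]{Jia}}]\label{C:apps}
Let $U$ be as in Theorem~\ref{T:main}.
\begin{enumerate}
\item If $l>0$ and $\leg l=1$, then infinitely many fibers $A_u$ have real multiplication by $\bQ[x]/(x^2-l)$. In particular, infinitely many are not simple.
\item Let $S\subset U(\kk)$ be a finite set containing the supersingular points. Then $U-S$ meets all but finitely many $Z(m)$ with $\leg m=1$, and no $Z(m)$ with $\leg m=-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take $\Delta=\{ln^2:p\nmid n\}$; the case $l=1$ gives non-simple fibers. For (2), apply the theorem to $U-S$. By Lemma~\ref{L:rank}, $Z(m)$ has an almost ordinary point only if $m$ is a square in $\bZ_p$.
\end{proof}

The proof of Theorem~\ref{T:main} needs two lemmas, which construct the curves $D_m$ and separate them. In both, $m$ is a positive integer with $\leg m=1$.

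\begin{lemma}\label{L:Dm}
There is an almost ordinary curve $D_m\subset X$ such that
\begin{enumerate}
\item $D_m$ is disjoint from $\Gamma$, and all its branches at points of $E$ are special arcs;
\item the special endomorphisms of its geometric generic fiber are generated by an element of square $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\sqrt m\in\bZ_p^\times$. Let $P\in Z(m)(\kk)$ be supersingular, and let $s$ be one of the finitely many elements of $L(A_P)$ with square $m$. Then $e=\frac12(1+s/\sqrt m)$ is a self-adjoint idempotent of $A_P[p^\infty]$ other than $0$ and $1$. It splits this group into two supersingular factors, so $P$ is superspecial. The locus to which $s$ lifts is $Z_e$.

By \eqref{E:ZN}, the formal germ of $Z(m)\cap N$ at any supersingular point is thus a finite union of special arcs. So every irreducible component of $Z(m)\cap N$ through a supersingular point is a curve. By Proposition~\ref{P:arcs}(1), the closure in $X$ of its strict transform satisfies (1), and is in particular almost ordinary.

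Now choose a cyclic isogeny $\phi:Y_1\to Y_2$ of degree $m$ between supersingular elliptic curves. Let $P$ correspond to $Y_1\times Y_2$, with the product polarization and any level structure, and take
\[
s=\begin{pmatrix}0&\phi^\dagger\\ \phi&0\end{pmatrix}\in L(A_P).
\]
Then $s^2=m$, and $s$ is divisible by no prime because $\phi$ is cyclic. Let $D_m$ come from the component containing $\delta_e$. The endomorphism $s$ lifts along $\delta_e$, and so gives a special endomorphism of the geometric generic fiber of $D_m$. This endomorphism is divisible by no prime, since its specialization is not. It is therefore a generator, by Lemma~\ref{L:rank}.
\end{proof}

\begin{lemma}\label{L:disjoint}
A closed point $x\in X\setminus E$ lies on at most one of the curves $D_m$. If it lies on $D_m$ and in $\widetilde N$, then $L(G_x)$ is generated by an element of square $m$.
\end{lemma}
\begin{proof}
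Suppose that $x\in D_m$, and let $s$ be a generator as in Lemma~\ref{L:Dm}(2). Choose a dominant map $\Spec\kk[[t]]\to D_m$, centered at $x$, such that $s$ is defined over $\kk((t))$. Then $s$ extends to the semi-abelian scheme over $\kk[[t]]$ \cite[I.2.7]{FC}. It specializes to $s_x\in\End G_x$ with $s_x^2=m$.

We claim that no prime $l$ divides $s_x$ in $\End G_x$. For $l=p$, this holds because $s_x$ is invertible on $\Lie G_x$. For $l\ne p$, let $T$ be the $l$-adic Tate module of the geometric generic fiber, with its perfect Weil pairing $\langle\,,\rangle$. Hensel's lemma embeds $W=T_lG_x$ in $T$ as a direct summand, of corank at most one. Since $s$ is self-adjoint, the form $\langle su,v\rangle$ is alternating. If $l$ divides $s_x$, this form vanishes modulo $l$ on $W\times T$, hence on $T\times T$ because $T/W$ is cyclic. Then $sT\subset lT$, so $l$ divides $s$. This contradiction proves the claim.

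It now suffices to find a cyclic subgroup of $\End G_x$ which contains $s_x$ and depends only on $x$. By the claim $s_x$ generates such a subgroup, so that $x$ determines $\pm s_x$, and hence $m$.

If $x\in\widetilde N$, then $G_x$ is almost ordinary by Lemma~\ref{L:Dm}(1), and we take $L(G_x)$.

Otherwise $G_x$ is an extension of an elliptic curve $Y$ by $\bG_m$. Then $s_x$ acts on $\bG_m$ by an integer $c$ with $c^2=m$, and on $Y$ by $\pm c$. Its trace on $\Lie G_x$ is zero, since this holds at the generic point by Lemma~\ref{L:rank}. As $p\nmid2c$, it acts on $Y$ by $-c$. We take the group of all endomorphisms of $G_x$ that act on $\bG_m$ and $Y$ by opposite integers. This group embeds in $\bZ$, because $\Hom(Y,\bG_m)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
After shrinking $U$ and passing to a connected finite \'etale cover, we may assume that $U$ maps to the almost ordinary locus $\widetilde N\setminus(E\cup\Gamma)$ of $\cA$. Let $C\subset X$ be the closure of its image.

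By Lemma~\ref{L:M} and Proposition~\ref{P:arcs}(2),(3), the divisor $M$, the set $\Omega$ of special arcs and the curve $C$ satisfy the hypotheses of Theorem~\ref{T:hodge}. By Lemma~\ref{L:Dm}, the curves $D_m$ are distinct, they are disjoint from $\Gamma$, and their branches at $E$ belong to $\Omega$. Hence, for all but finitely many $m$, the curve $D_m$ meets $C$ at a point $x_m\notin E$.

By Lemma~\ref{L:disjoint}, the points $x_m$ are pairwise distinct. The image of $U$ omits only finitely many points of $C$, so it contains all but finitely many $x_m$. For these, Lemma~\ref{L:disjoint} says that $L(G_{x_m})$ is generated by an element of square $m$.
\end{proof}

\begin{remark}
The principal polarization is implicit in \cite[Theorem 1.1]{Jia}, which is proved on $\cA_2$, and it cannot be omitted. Suppose that $A$ has a polarization $\lambda$ of type $(1,l)$, for an odd prime $l\neq p$, and that $m>0$ is not a square modulo $l$. An almost ordinary reduction with an endomorphism $s$ of square $m$ would be geometrically simple. Its endomorphism algebra would be a CM field, so $s$ would be self-adjoint. Then $s$ would act by a scalar on the symplectic $\bF_l$-plane $\ker\lambda$, which is impossible. The conclusion of Corollary~\ref{C:apps}(1), on the other hand, is invariant under isogeny and holds for any polarization.
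\end{remark}

\end{document}
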